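\documentclass[a4paper,oneside]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{rmk}[defn]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Flux}{Flux}
\DeclareMathOperator{\Id}{Id}

\title[Deformations of branes with boundary without normal forms]{Small deformations of Lagrangian branes with boundary: a proof without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A stable generalized complex manifold is symplectic outside a submanifold of codimension two, and a Lagrangian brane with boundary is a Lagrangian which ends on this submanifold. Kirchhoff-Lukat \cite{KL} showed that the first logarithmic cohomology of such a brane classifies its small deformations up to local Hamiltonian isotopy.

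We give a short direct proof of this theorem, which needs no blow-up, no Lagrangian neighbourhood theorem and no Moser argument. The class of a deformation is read off from primitives of two ordinary differential forms, and a finite-dimensional family of symplectic flows turns every small isotopy of branes into a Hamiltonian one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Symplectic and complex structures are the two extreme cases of generalized complex structures \cite{Hitchin,Gualtieri}. The \emph{stable} structures of Cavalcanti and Gualtieri \cite{CG} lie close to the symplectic extreme: They are described by an \emph{elliptic symplectic form} $\omega$, a symplectic form with a prescribed singularity along a codimension-2 submanifold $D\subset M$.

\emph{Lagrangian branes with boundary} were introduced by Kirchhoff-Lukat in \cite{KL}. They are Lagrangians $L$ which meet $D$ cleanly in $\partial L$, and they occur for instance as Lefschetz thimbles. The central result about them, \cite[Theorem 7.2]{KL}, identifies their small deformations modulo local Hamiltonian isotopy with the small classes in $H^1(L,\log\partial L)$. The original proof passes to the real oriented blow-up of $D$. It develops a neighbourhood theorem and a flux homomorphism for the resulting log symplectic manifold, and transports the normal form back to a \emph{wedge neighbourhood} of $L$ in $M$. Hamiltonian flows on the blow-up need not descend to $M$, so a further Moser argument and a comparison of fluxes are required at the end. We know of no other proof. The later neighbourhood theorems for symplectic Lie algebroids \cite{Smilde,LLSS} concern Lagrangians transverse to the anchor, a condition which fails along $\partial L$.

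The proof in this paper takes place in $M$ itself and has three steps. First, $\omega$ is exact on the part of the wedge outside $D$, and its radial residue is exact on the part inside $D$. Restricting the two primitives to a brane gives a class in $H^1(L,\log\partial L)$, its flux. Second, an isotopy of branes with constant flux is Hamiltonian, because a smooth function on a brane extends to a smooth function on $M$. Third, there are flows $\Phi_c$, symplectic near $L$, which add a given small class $c$ to the flux. If $\phi_t$ is a small isotopy starting at $L$ and $c=\Flux(\phi_1)$, then
\[ \Phi_{c-\Flux(\phi_t)}\circ\phi_t \]
has constant flux. So $\phi_1(L)$ is Hamiltonian isotopic to $\Phi_c(L)$, which depends on $c$ alone.

Each step adapts an idea from ordinary symplectic geometry. The Liouville class, the Lagrangian flux and the fact that exact Lagrangian isotopies are Hamiltonian are classical; see \cite[Section 6.1]{Polterovich}, \cite[Section 6]{Solomon} and \cite[Section 3]{BHS}. Cancelling the flux at every instant by symplectic flows is the device behind Banyaga's description of the kernel of the flux homomorphism (\cite{Banyaga}, \cite[Theorem 10.12]{MS}). Related corrections appear in \cite[Lemma 7.4]{KL} and, for closed Lagrangians, in \cite{ACLS}. Our contribution is to show that these arguments apply directly to branes ending on $D$, and that they make the normal form unnecessary for the classification. We take definitions and an example from \cite{KL}, but use none of its results.

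\paragraph{\textbf{Summary of the paper.}} Section \ref{sec:prelim} fixes notation for elliptic and logarithmic forms. Section \ref{sec:branes} recalls branes with boundary and their wedge neighbourhoods. The first two steps are carried out in section \ref{sec:flux}. Section \ref{sec:defo} contains the third step, the classification (Theorem \ref{thm:main}) and an example.

\section{Definitions and preliminary results}\label{sec:prelim}
All cohomology has real coefficients, and the parameter $t$ ranges over $[0,1]$.

\subsection{Elliptic symplectic forms}
Let $M^{2n}$ be a stable generalized complex manifold. We only use the following data, which are associated to it in \cite[Section 3]{CG}.

There is a complex line bundle over $M$ with a section $s$ that vanishes transversely along a submanifold $D$. Near a point of $D$ we use coordinates $(w,y_1,\dots,y_{2n-2})$, where $w=re^{i\theta}$ is $s$ in a local trivialisation. The \emph{elliptic tangent bundle} $A=TM(-\log\abs{D})$ has the local frame and dual coframe
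\[ r\partial_r,\ \partial_\theta,\ \partial_{y_j}\qquad\text{and}\qquad \dx\log r,\ \dx\theta,\ \dx y_j. \]
Its anchor $a:A\to TM$ identifies $A$ with $TM$ outside $D$. Along $D$, the anchor has image $TD$, and its kernel is spanned by $r\partial_r$ and $\partial_\theta$. The section $E=r\partial_r\vert_D$ of $A\vert_D$ does not depend on the coordinates. Sections of $A$ and of $\wedge^kA^*$ are called elliptic vector fields and elliptic forms.

Finally, there is a closed non-degenerate elliptic two-form $\omega$ whose elliptic residue vanishes, which means that $\omega(r\partial_r,\partial_\theta)=0$ along $D$. Hence
\begin{equation}\label{eq:rho}
\rho(a(v))=\omega(E,v),\qquad v\in A\vert_D,
\end{equation}
defines an ordinary one-form $\rho$ on $D$, the \emph{radial residue}. It is closed, as one sees by restricting the equation $\dx\omega(r\partial_r,\partial_{y_j},\partial_{y_k})=0$ to $D$.

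A \emph{Hamiltonian isotopy} is the flow $\Psi_t$ of the elliptic vector field $X_t$ with $i_{X_t}\omega=\dx H_t$, where $H\in C^\infty(M\times[0,1])$ has compact support. It preserves $D$ and is symplectic on $M\setminus D$.

\subsection{Logarithmic cohomology in degree one}
Let $L$ be a compact manifold with interior $L^\circ$, and let $x\geq0$ be a defining function for $\partial L$. The sections of the \emph{log tangent bundle} $TL(-\log\partial L)$ are the vector fields tangent to $\partial L$. Near the boundary, a frame consists of $x\partial_x$ and coordinate fields along $\partial L$. The forms on this bundle are the \emph{log forms}, and we abbreviate their first cohomology by
\[ \cH=H^1(L,\log\partial L). \]
A log one-form is $\alpha=f\,\dx x/x+\gamma$ with $f$ and $\gamma$ smooth. Its residue $\res\alpha=\alpha(x\partial_x)\vert_{\partial L}=f\vert_{\partial L}$ is locally constant if $\alpha$ is closed. We need the degree-one case of the Mazzeo--Melrose theorem \cite{Melrose}:

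\begin{lem}\label{lem:MM}
The map $[\alpha]\mapsto([\alpha\vert_{L^\circ}],\res\alpha)$ is an isomorphism $\cH\to H^1(L^\circ)\oplus H^0(\partial L)$.
\end{lem}
\begin{proof}
The log one-forms with zero residue are exactly the smooth ones, and $H^1(L)\to H^1(L^\circ)$ is an isomorphism. So the map is well-defined and injective, and its image contains $H^1(L^\circ)\oplus0$. If $\chi\in C^\infty(L)$ is locally constant near $\partial L$, the class of $\dx(\chi\log x)$ is sent to $(0,\chi\vert_{\partial L})$.
\end{proof}
From now on we identify these two finite-dimensional spaces.

\section{Families of Lagrangian branes with boundary}\label{sec:branes}

\begin{defn}\textbf{(Compare Definition 3.1 in \cite{KL})}
Let $L$ be a compact $n$-manifold with boundary. An embedding $\phi:L\to M$ is a \emph{brane embedding} if
\[ \phi^{-1}(D)=\partial L,\qquad (\dx\phi)^{-1}(TD)=T\partial L,\qquad \phi^*\omega=0\text{ on }L^\circ. \]
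Its image is a \emph{Lagrangian brane with boundary}. A \emph{brane isotopy} is a smooth family $\phi_t$ of brane embeddings.
\end{defn}

The first two conditions say that $\phi(L)$ meets $D$ cleanly in its boundary. They allow us to differentiate a brane isotopy in $A$; for a single embedding this is \cite[Proposition 3.4]{KL}.

\begin{lem}\label{lem:lift}
Let $\phi_t$ be a brane isotopy. The differential and the velocity of $\phi_t$ extend from $L^\circ$ to
\[ \phi_{t*}:TL(-\log\partial L)\to\phi_t^*A\qquad\text{and}\qquad\dot\phi_t\in\Gamma(\phi_t^*A), \]
smoothly on $L\times[0,1]$. The map $\phi_{t*}$ is injective with Lagrangian image, and $\phi_{t*}(x\partial_x)=E$ along $\partial L$.
\end{lem}
\begin{proof}
Regard the family as a single map $\phi:L\times[0,1]\to M$. Near a point of $\partial L\times[0,1]$, the function $w\circ\phi$ vanishes at $x=0$, so $w\circ\phi=xg$ with $g$ smooth. The intersection is clean, so $g\neq0$ near that point. Therefore
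\begin{equation}\label{eq:pull}
\phi^*(\dx\log r+i\,\dx\theta)=\frac{\dx x}{x}+\frac{\dx g}{g},
\end{equation}
where $\dx g/g$ is smooth, as are the forms $\phi^*\dx y_j$. The pulled-back coframe thus takes smooth values on $x\partial_x$, on the coordinate fields along $\partial L$, and on $\partial_t$. These values are the components of the required extensions. At $x=0$ the values on $x\partial_x$ are $(1,0,\dots,0)$, the components of $E$.

By continuity, the anchors intertwine $\phi_{t*}$ with the injective map $\dx\phi_t$. A vector in the kernel of $\phi_{t*}$ is therefore a multiple of $x\partial_x$ at a boundary point, and it is zero because $E\neq0$. The image of $\phi_{t*}$ has rank $n$ and is isotropic by continuity.
\end{proof}

Since the Lagrangian subbundle in the lemma contains $E$, equation \eqref{eq:rho} shows that every brane embedding satisfies
\begin{equation}\label{eq:bdy}
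(\phi\vert_{\partial L})^*\rho=0.
\end{equation}

For the rest of the paper we fix a Lagrangian brane with boundary $\iota:L\hookrightarrow M$.

\begin{defn}\textbf{(Compare Definition 3.2 in \cite{KL})}
Let $V$ be a tubular neighbourhood of $\partial L$ in $D$. Identify a neighbourhood of $V$ in $M$ with $V\times\{z\in\C:\abs{z}<1\}$ so that $D$ becomes $\{z=0\}$ and $L$ becomes $\partial L\times[0,1)$. A \emph{wedge neighbourhood} $W$ of $L$ consists of a bundle of sectors
\[ V\times\bigl(\{0\}\cup\{0<\abs{z}<1,\ \abs{\arg z}<\delta\}\bigr),\qquad 0<\delta<\pi, \]
continued along the rest of $L$ as an open tubular neighbourhood in $M\setminus D$.
\end{defn}

We fix such a $W$. Only two of its properties will be used:
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} The sets $W^\circ=W\setminus D$ and $V=W\cap D$ are open in $M$ and in $D$ respectively, and the inclusions $L^\circ\subset W^\circ$ and $\partial L\subset V$ are homotopy equivalences.
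\item\label{W2} Every brane embedding $\phi$ sufficiently $C^1$-close to $\iota$ has image in $W$.
\end{enumerate}
The first holds because $W^\circ$ and $V$ are tubular neighbourhoods of $L^\circ$ and $\partial L$. For the second, use the coordinate $x=z\circ\iota$ on the collar $\partial L\times[0,\frac12]$. There $z\circ\phi$ vanishes at $x=0$, and its $x$-derivative is within a small $\epsilon$ of $1$. Hence $\abs{z\circ\phi-x}\leq\epsilon x$, which places $z\circ\phi$ in the sector. The rest of $L$ lies in a compact subset of the open set $W^\circ$.

\section{The flux of a brane in a wedge neighbourhood}\label{sec:flux}
The ordinary closed forms $\omega\vert_{W^\circ}$ and $\rho\vert_V$ pull back to zero on $L^\circ$ and on $\partial L$, the latter by \eqref{eq:bdy}. By \ref{W1} they are exact:
\[ \omega=\dx\lambda\ \text{ on }W^\circ,\qquad \rho=-\dx h\ \text{ on }V. \]
Using \ref{W1} again, we subtract a closed form from $\lambda$ and a locally constant function from $h$ to arrange that $\iota^*\lambda$ is exact on $L^\circ$ and $h\vert_{\partial L}=0$. No condition is imposed on the behaviour of $\lambda$ near $D$.

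\begin{defn}
The \emph{flux} of a brane embedding $\phi:L\to W$ is
\[ \Flux(\phi)=\bigl([\phi^*\lambda],\ h\circ\phi\vert_{\partial L}\bigr)\in H^1(L^\circ)\oplus H^0(\partial L)=\cH. \]
\end{defn}
Here $\phi^*\lambda$ is closed because $\phi^*\omega=0$, and $h\circ\phi\vert_{\partial L}$ is locally constant by \eqref{eq:bdy}. We have $\Flux(\iota)=0$. The flux is determined by the integrals of $\phi^*\lambda$ over finitely many loops in $L^\circ$ and the values of $h\circ\phi$ at finitely many points. It is therefore continuous in the $C^1$-topology, and smooth along brane isotopies in $W$.

\begin{lem}\label{lem:param}
If $\phi$ and $\phi'$ have the same image and both are joined to $\iota$ by brane isotopies in $W$, then $\Flux(\phi)=\Flux(\phi')$.
\end{lem}
\begin{proof}
Write $\phi'=\phi\circ g$ with $g$ a diffeomorphism of $L$, so that $\Flux(\phi')=g^*\Flux(\phi)$. By homotopy invariance, $\phi$, $\phi'$ and $\iota$ induce the same map $H^1(W^\circ)\oplus H^0(V)\to\cH$. Thus $g^*\iota^*=\iota^*$. Since $\iota^*$ is onto by \ref{W1}, $g^*$ is the identity on $\cH$.
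\end{proof}

\begin{prop}\label{prop:var}\textbf{(Variation of the flux)}
For a brane isotopy $\phi_t$ in $W$, the log one-form $\alpha_t=\omega(\dot\phi_t,\phi_{t*}\,\cdot\,)$ is closed, and
\[ \frac{\dx}{\dx t}\Flux(\phi_t)=[\alpha_t]\in\cH. \]
\end{prop}
\begin{proof}
On $L^\circ$, Cartan's formula gives $\frac{\dx}{\dx t}\phi_t^*\lambda=\alpha_t+\dx(\lambda(\dot\phi_t))$. So $\alpha_t$ is closed on $L^\circ$, hence on $L$, and the first components agree. On $\partial L$, Lemma \ref{lem:lift} and \eqref{eq:rho} give
\[ \res\alpha_t=\omega(\dot\phi_t,E)=-\rho(a(\dot\phi_t))=\frac{\dx}{\dx t}(h\circ\phi_t).\qedhere \]
\end{proof}

\begin{prop}\label{prop:ham}\textbf{(Constant flux and Hamiltonian isotopies)}
Let $\phi_t$ be a brane isotopy in $W$.
\begin{enumerate}[label=(\roman*)]
\item If $\phi_t=\Psi_t\circ\phi_0$ for a Hamiltonian isotopy $\Psi_t$, then $\Flux(\phi_t)$ is constant.
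\item If $\Flux(\phi_t)$ is constant, there is a Hamiltonian isotopy $\Psi_t$ with $\Psi_t(\phi_0(L))=\phi_t(L)$ for all $t$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Here $\dot\phi_t=X_t\circ\phi_t$, so $\alpha_t=\dx(H_t\circ\phi_t)$ is exact and Proposition \ref{prop:var} applies.

(ii) By Proposition \ref{prop:var}, $\alpha_t=\dx f_t$ with $f_t\in C^\infty(L)$. We require $f_t$ to vanish at a chosen point in each component of $L$, which makes $f$ smooth on $L\times[0,1]$. The map $(p,t)\mapsto(\phi_t(p),t)$ embeds $L\times[0,1]$ into $M\times\R$ as a compact submanifold with corners. Extending $f$ locally and using a partition of unity, we obtain a compactly supported smooth function $H$ with $H_t\circ\phi_t=f_t$. Let $X_t$ be its Hamiltonian vector field and $\Psi_t$ the flow. Then
\[ \omega(X_t\circ\phi_t-\dot\phi_t,\ \phi_{t*}\,\cdot\,)=\dx f_t-\alpha_t=0. \]
As $\phi_{t*}$ is injective with Lagrangian image, it follows that $X_t\circ\phi_t-\dot\phi_t=\phi_{t*}Y_t$ for a smooth family $Y_t$ of vector fields on $L$ tangent to $\partial L$. Their flow $g_t:L\to L$ exists for all $t$ because $L$ is compact, and
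\[ \frac{\dx}{\dx t}(\phi_t\circ g_t)=(\dot\phi_t+\phi_{t*}Y_t)\circ g_t=X_t\circ(\phi_t\circ g_t). \]
By uniqueness of integral curves, $\phi_t\circ g_t=\Psi_t\circ\phi_0$.
\end{proof}

\section{Small deformations of Lagrangian branes with boundary}\label{sec:defo}
We give the set of brane embeddings $L\to M$ the $C^1$-topology.

\begin{defn}\textbf{(Compare Definition 7.1 in \cite{KL})}
Let $\cN$ be an open neighbourhood of $\iota$ in this set. An \emph{$\cN$-small deformation} of $L$ is a brane $\phi_1(L)$, where $\phi_t$ is a brane isotopy with $\phi_0=\iota$ and $\phi_t\in\cN$ for all $t$. A \emph{local Hamiltonian isotopy} from a brane $L'$ to a brane $L''$ is a Hamiltonian isotopy with $\Psi_1(L')=L''$ and $\Psi_t(L')\subset W$ for all $t$.
\end{defn}
Local Hamiltonian isotopies can be reversed and concatenated, so they define an equivalence relation on branes in $W$.

\begin{thm}\label{thm:main}\textbf{(Classification of small deformations; Theorem 7.2 in \cite{KL})}
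Let $L$ be a compact Lagrangian brane with boundary in a stable generalized complex manifold, and let $W$ be a wedge neighbourhood of $L$. For every sufficiently small open neighbourhood $\cN$ of $\iota$, the assignment $\phi_1(L)\mapsto\Flux(\phi_1)$ induces a bijection from
\[ \{\cN\text{-small deformations of }L\}\big/\text{local Hamiltonian isotopy} \]
onto an open neighbourhood of $0$ in $H^1(L,\log\partial L)$.
\end{thm}

\begin{rmk}
The conventions are those of \cite{KL}. Compactness of $L$ is assumed there through the neighbourhood theorem \cite[Theorem 4.2]{KL}, and locality refers to the moving brane, as in \cite[Proposition 5.11]{KL}. Allowing Hamiltonians that are defined only near the moving brane, or only on the wedge, gives the same equivalence relation: Smooth functions on the wedge extend to an open set by definition, and they can be cut off away from the compact set swept out by the brane.
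\end{rmk}

The remaining ingredient is a way of changing the flux by a prescribed amount.

\begin{lem}\label{lem:trans}
There are a smooth family $(\Phi_c)_{c\in\cH}$ of diffeomorphisms of $M$ with $\Phi_0=\Id$, an open ball $B\subset\cH$ centred at $0$, and an open neighbourhood $\cN_1$ of $\iota$ with the following property: If $c\in B$ and $\phi$ is joined to $\iota$ by a brane isotopy in $\cN_1$, then $\Phi_c\circ\phi$ is a brane embedding with image in $W$, and
\[ \Flux(\Phi_c\circ\phi)=\Flux(\phi)+c. \]
\end{lem}
\begin{proof}
We first represent $c=(c',c'')\in H^1(L^\circ)\oplus H^0(\partial L)$ by a closed elliptic form near $L$. Being a compact submanifold with boundary, $L$ is a continuous retract of an open set $U\subset M$. So $c'$ is the restriction of the class of a closed smooth one-form $\gamma_c$ on $U$. Let $\chi_c\in C^\infty(M)$ be locally constant near $\partial L$, with $\chi_c\vert_{\partial L}=c''$. We make these choices on a basis of $\cH$ and extend linearly. Since $L\cap D=\partial L$, we can shrink $U$ so that all $\chi_c$ are locally constant near $U\cap D$. Take the norm $\abs{s}$ in any hermitian metric. Locally $\log\abs{s}-\log r$ is smooth, so
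\[ \xi_c=\gamma_c+\dx(\chi_c\log\abs{s}) \]
is a closed elliptic one-form on $U$. If $\psi$ is joined to $\iota$ by a brane isotopy with image in $U$, then \eqref{eq:pull} and homotopy invariance give
\begin{equation}\label{eq:class}
[\psi^*\xi_c]=\bigl([\psi^*\gamma_c],\ \chi_c\circ\psi\vert_{\partial L}\bigr)=c.
\end{equation}

Let $\kappa$ be a smooth function with compact support in $U$ which equals $1$ on an open set $U'\supset L$. Define the elliptic vector field $Z_c$ on $M$ by $i_{Z_c}\omega=\kappa\xi_c$, and let $\Phi_c$ be its time-one flow. As $Z_c$ is linear in $c$, its time-$t$ flow is $\Phi_{tc}$. The map $(c,\phi)\mapsto\Phi_c\circ\phi$ is $C^1$-continuous. We can therefore choose $B$ and $\cN_1$ such that, for $c\in B$ and $\phi\in\cN_1$, the embedding $\Phi_c\circ\phi$ has image in $U'$ and is as close to $\iota$ as \ref{W2} requires.

For $c$ and $\phi$ as in the statement, put $\psi_t=\Phi_{tc}\circ\phi$. The flow preserves $D$, so $\psi_t(L)$ meets $D$ cleanly in its boundary. On $L^\circ$ we have $\frac{\dx}{\dx t}\psi_t^*\omega=\psi_t^*\dx\xi_c=0$. Thus $\psi_t$ is a brane isotopy, and it lies in $W$ by \ref{W2}. Its form $\alpha_t$ is $\psi_t^*\xi_c$, so Proposition \ref{prop:var} and \eqref{eq:class} yield $\frac{\dx}{\dx t}\Flux(\psi_t)=c$.
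\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cN\subset\cN_1$ be any open neighbourhood of $\iota$ on which the flux takes values in $\frac12B$. By continuity, all sufficiently small open neighbourhoods have this property.

\emph{The map is well-defined.} Let $\Psi_t$ be a local Hamiltonian isotopy, possibly the constant one, between small deformations $\phi_1(L)$ and $\phi_1'(L)$. Then $\Psi_1\circ\phi_1$ and $\phi_1'$ have the same image, and both are joined to $\iota$ by brane isotopies in $W$. By Proposition \ref{prop:ham}(i) and Lemma \ref{lem:param},
\[ \Flux(\phi_1)=\Flux(\Psi_1\circ\phi_1)=\Flux(\phi_1'). \]

\emph{The map is injective.} Let $\phi_t$ be a brane isotopy in $\cN$ with $\phi_0=\iota$, and put $c=\Flux(\phi_1)$. Since $c-\Flux(\phi_t)\in B$, Lemma \ref{lem:trans} shows that
\[ \psi_t=\Phi_{c-\Flux(\phi_t)}\circ\phi_t \]
is a brane isotopy in $W$ with constant flux $c$. It starts at $\Phi_c\circ\iota$ and ends at $\phi_1$. By Proposition \ref{prop:ham}(ii), every small deformation with flux $c$ is therefore equivalent to the same brane $\Phi_c(L)$.

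\emph{The image is an open neighbourhood of $0$.} It contains $\Flux(\iota)=0$. Let $\phi_t$ and $c$ be as above. Since $\cN$ is open and $[0,1]$ is compact, the brane isotopy $\Phi_{tb}\circ\phi_t$ stays in $\cN$ for all sufficiently small $b\in B$. It starts at $\iota$, and its endpoint has flux $c+b$.
\end{proof}

\begin{rmk}
\begin{enumerate}[label=(\roman*)]
\item In \cite{KL}, the class of a deformation is found by writing it as the graph of a closed log one-form $\alpha$ in a normal form. Proposition \ref{prop:var}, applied to the graphs of $t\alpha$, shows that $[\alpha]$ is its flux, up to the sign convention for the canonical symplectic form. The two classifications thus agree.
\item One may measure smallness on images, asking only that each $\phi_t(L)$ be the image of some member of $\cN$. This case is covered as well. For small $\cN$, all members induce the map $\iota^*$ on $H^1(W^\circ)\oplus H^0(V)$, since this is tested on finitely many loops and points. The argument of Lemma \ref{lem:param} then places $\phi_t$ in the open set $\cN\circ G$, where $G$ is the group of diffeomorphisms of $L$ acting trivially on $\cH$. The proof applies to $\cN\circ G$, because the conditions it uses, $\Phi_c(\phi(L))\subset U'\cap W$ for $c\in B$ and $\Flux(\phi)\in\frac12B$, are $G$-invariant.
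\end{enumerate}
\end{rmk}

\subsection{Example: A cylinder in the Hopf surface}
We compute the flux for one of the branes in \cite[Section 10.1]{KL}. On $M=(\C^2\setminus\{0\})/(z\sim2z)$, write $z_j=r_je^{i\theta_j}$ and $\eta=\frac12\log(r_0^2+r_1^2)$, and take
\[ D=\{z_0z_1=0\},\qquad \omega=\dx\log(r_0/r_1)\wedge\dx\eta-\dx\theta_0\wedge\dx\theta_1. \]
For $u\in\R$ and $f\in C^\infty([0,\frac\pi2])$, the formula
\[ \phi_{u,f}(\sigma,\vartheta)=e^{f(\sigma)}\bigl(e^{i(\vartheta+u)}\sin\sigma,\ e^{i\vartheta}\cos\sigma\bigr) \]
defines a brane embedding of $L=[0,\frac\pi2]\times S^1$. Let $\iota=\phi_{0,0}$. A wedge neighbourhood is given by $\abs{\eta}<\epsilon$ together with the condition $\abs{\theta_0-\theta_1}<\frac\pi4$ outside $D$. On it we can take
\[ \lambda=-\eta\,\dx\log(r_0/r_1)-(\theta_0-\theta_1)\,\dx\theta_1, \]
with $h=-\eta$ on $\{z_0=0\}$ and $h=\eta$ on $\{z_1=0\}$. For small $u$ and $f$ this gives
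\[ \Flux(\phi_{u,f})=\bigl(-2\pi u,\ -f(0),\ f(\tfrac\pi2)\bigr)\in\R^3\cong\cH. \]
So the angle $u$ and the two boundary values of $f$ are complete invariants of these small deformations.

The example also shows the purpose of the wedge. Every open neighbourhood of $L$ in $M$ contains a torus $\{\eta=0,\ r_0=\text{const}\}$ with $r_0>0$ small, and $\omega$ integrates to $\pm4\pi^2$ over it. A primitive $\lambda$ exists only once the angle around $D$ has been restricted.

\section{Conclusions and Outlook}
The classification depends on the singularity of $\omega$ only through the pullback formula \eqref{eq:pull} and the radial residue. It also gives both summands of $H^1(L,\log\partial L)$ a direct meaning: The first is the Liouville class of the interior of the deformed brane, and the second records which local leaf of $\ker\rho$ contains each of its boundary components.

The wedge normal form \cite[Proposition 6.8]{KL} is a separate statement, which we have neither used nor reproved. Since the classification does not require one, it is natural to ask whether the argument extends to branes with corners in the self-crossing stable generalized complex manifolds of \cite{CKW}. We leave this question open.

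\end{document}
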